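# Repelling pairs: one cut per split

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Pylyavskyy and Tan proved that a consistent system of terminal paths in a disk can be made into shortest paths realizing a given Kalmanson metric if and only if the paths of repelling pairs are disjoint. We give a one-page proof with an explicit formula for the edge lengths. The metric is a nonnegative sum of splits, and deleting a single prescribed path turns each split into a suitable cut of the graph. The same idea characterizes outerplanar metrics and improves their recognition time from $O(k^5)$ to $O(k^3)$.

## 1. Introduction

An *Okamura–Seymour instance* $(G,T)$ is a finite graph $G$ embedded in a closed disk, with a set $T$ of $k\ge2$ vertices, the *terminals*, on the boundary. We label the terminals by $\mathbb Z_k$ in clockwise order. A metric $D$ on $T$ is *Kalmanson* if
$$D(a,c)+D(b,d)\ \ge\ \max\{D(a,b)+D(c,d),\ D(a,d)+D(b,c)\}$$
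whenever $a,b,c,d$ occur in this cyclic order. Two terminal pairs $(s,t)$ and $(u,v)$ *repel* if
$$D(s,t)+D(u,v)\ <\ \max\{D(s,u)+D(t,v),\ D(s,v)+D(t,u)\}.$$

A *shortest path structure* assigns to every pair of terminals an $s$–$t$ path $P_{s,t}$ of $G$, so that the intersection of any two of these paths is empty or a subpath of both. We call this last property *consistency*. As in [1], repeated pairs $(t,t)$ are allowed, and $P_{t,t}$ is the one-vertex path.

The main structural theorem of Chen, Pylyavskyy and Tan is the following. The result also appears in [2].

**Theorem A** ([1, Theorem 1]). *Let $(G,T)$ be an Okamura–Seymour instance, $D$ a Kalmanson metric on $T$, and $\{P_{s,t}\}$ a shortest path structure. The following are equivalent.*

*(i) There are nonnegative edge lengths for which every $P_{s,t}$ is a shortest $s$–$t$ path and has length $D(s,t)$.*

*(ii) The paths $P_{s,t}$ and $P_{u,v}$ are vertex-disjoint whenever $(s,t)$ and $(u,v)$ repel.*

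### Previous work

The only proof we know is the one in [1, Section 3]. It has five stages:

1. Farkas' lemma turns a failure of (i) into a pair of multicommodity flows.
2. The flows are aligned at the terminals and made integral.
3. Paths are switched until a potential function stops decreasing.
4. A curve drawn along a prescribed path shows that one chord diagram dominates another on all cuts.
5. An uncrossing theorem shows that dominance implies a sequence of uncrossings. Its proof needs an extremal choice, a four-case induction and a reduction to perfect matchings.

The lengths are then obtained by solving a linear program. Using Theorem A, [1, Theorem 3] recognizes outerplanar metrics in $O(k^5)$ time. Also, [1, Theorem 2] gives minimal non-outerplanar metrics on every number $k\ge20$ of points.

### What is new

Section 2 proves Theorem A in full, without duality, flows, uncrossing or induction, and gives a formula for the lengths. The only fact used without proof is this standard consequence of the Jordan curve theorem:

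> **(X)** If distinct terminals $a,b,c,d$ occur in this cyclic order, then every $a$–$c$ path shares a vertex with every $b$–$d$ path.

Section 3, which is not needed for Theorem A, applies the same idea to the two outerplanar results. It improves $O(k^5)$ to $O(k^3)$ and $k\ge20$ to $k\ge7$. We do not revisit the application to minimum realizations [1, Theorem 4].

The decomposition of a Kalmanson metric into circular splits is classical [3, 4, 5], and we reprove it in Step 1. Hurkens, Schrijver and Tardos [6] decomposed the boundary distances of a planar graph into cuts when the lengths are given. We go in the opposite direction, from paths to cuts to lengths. Cutting along a prescribed path already occurs in stage 4 above, where the cut depends on the flow. Our main observation is that one cut serves all the prescribed paths at once.

## 2. Proof of Theorem A

**(i) ⇒ (ii).** Suppose a shortest $s$–$t$ path meets a shortest $u$–$v$ path. Split both at a common vertex and rejoin the four pieces in the other two ways. This shows that $D(s,u)+D(t,v)$ and $D(s,v)+D(t,u)$ are both at most $D(s,t)+D(u,v)$. So the pairs do not repel.

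**(ii) ⇒ (i).**

**Step 1: write $D$ as a sum of splits.** Let *gap* $x$ be the boundary arc from terminal $x$ to terminal $x+1$. A *chord* $xy$ is an unordered pair of distinct gaps. It splits $T$ into two *parts*, the cyclic intervals $\{x+1,\dots,y\}$ and $\{y+1,\dots,x\}$. Its *weight* is
$$\alpha_{xy}=\tfrac12\bigl(D(x,y)+D(x+1,y+1)-D(x+1,y)-D(x,y+1)\bigr).$$
We have $\alpha_{xy}\ge0$, by the Kalmanson inequality if $x,x+1,y,y+1$ are distinct and by the triangle inequality otherwise. Call the chord *positive* if $\alpha_{xy}>0$.

Let $\{b,\dots,c\}$ and $\{d,\dots,a\}$ be disjoint cyclic intervals of terminals, possibly singletons. The chords that separate them are the $xy$ with $x\in\{a,\dots,b-1\}$ and $y\in\{c,\dots,d-1\}$. Their weights telescope:
$$2\sum_{x=a}^{b-1}\ \sum_{y=c}^{d-1}\alpha_{xy}\ =\ D(a,c)+D(b,d)-D(b,c)-D(a,d).\tag{1}$$
This identity has two consequences.

**(a)** *$D(s,t)$ is the total weight of the chords separating $s$ from $t$.* For $s\ne t$, take $a=d=s$ and $b=c=t$.

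**(b)** *Every pair in one part of a positive chord repels every pair in the other part.* Name the pairs $(b,c)$ and $(d,a)$ so that $\{b,\dots,c\}$ and $\{d,\dots,a\}$ lie in the two parts. The chord then makes the left side of (1) positive.

**Step 2: extend each split to a cut.** For $W\subseteq V(G)$, let $\delta(W)$ be the set of edges with exactly one end in $W$.

**Lemma.** *Assume (ii), and let $xy$ be a positive chord with parts $A=\{x+1,\dots,y\}$ and $B=T\setminus A$. There is a set $W=W_{xy}\subseteq V(G)$ with $W\cap T=B$ such that each $P_{s,t}$ has exactly one edge in $\delta(W)$ if $xy$ separates $s$ from $t$, and none otherwise.*

*Proof.* Let $P=P_{x+1,y}$ be the prescribed path between the two ends of $A$. Let $W$ be the set of vertices that can be reached from $B$ in $G-V(P)$.

If $s,t\in B$, then $P_{s,t}$ avoids $P$ by (b) and (ii), so it lies inside $W$. Taking $s=t$ gives $B\subseteq W$. No terminal of $A$ is in $W$: the ends of $A$ lie on $P$, and by (X) every path from any other terminal of $A$ to $B$ meets $P$.

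It remains to consider $P_{s,t}$ with $s\in A$. This path starts outside $W$. Every edge of $\delta(W)$ joins $W$ to a vertex of $P$. So if $P_{s,t}$ entered $W$ and later left it, it would visit $P$, leave $P$ and return to $P$, contrary to consistency. Hence it has one edge in $\delta(W)$ if $t\in B$, and none if $t\in A$. ∎

**Step 3: add up the cuts.** Choose one set $W_{xy}$ for each positive chord, and put
$$\ell(e)=\sum_{xy\text{ positive}}\alpha_{xy}\,\mathbf 1\bigl[e\in\delta(W_{xy})\bigr]\ \ge 0.\tag{2}$$
Every $s$–$t$ path has an edge in $\delta(W_{xy})$ for each positive chord $xy$ separating $s$ from $t$. By (a), its length is at least $D(s,t)$. By the Lemma and (a), the length of $P_{s,t}$ is exactly $D(s,t)$. This proves Theorem A. ∎

**Remark.** Formula (2) takes one graph search per chord, so $O(k^2(|V(G)|+|E(G)|))$ operations in all. If $D$ is integral, the lengths are half-integral. The same cuts also realize every Kalmanson metric whose positive chords are among those of $D$.

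## 3. A further application: outerplanar metrics

A metric is *outerplanar* if it is the terminal metric of an outerplanar graph with nonnegative edge lengths. Nonterminal vertices are allowed. By (X) and the argument for (i) ⇒ (ii), such a metric is Kalmanson in the boundary order of the graph.

Let $k\ge3$, and fix *any* cyclic order in which $D$ is Kalmanson. Regard the gaps as the corners of a convex $k$-gon, so that the terminals are its sides. Two chords *cross* if their four ends are distinct and alternate. They are *disjoint* if they neither cross nor share an end.

A chord is *admissible* if it does not cross two disjoint positive chords. A triangulation of the polygon is *admissible* if all its edges are.

**Theorem B.** *$D$ is outerplanar if and only if the polygon has an admissible triangulation. Given any metric on $k$ points, one can decide whether it is outerplanar, and if so construct a realization, with $O(k^3)$ arithmetic operations and comparisons.*

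### Necessity

We use induction on $k$. The case $k=3$ is trivial. Let $G$ realize $D$, drawn with its vertices on a circle and with straight noncrossing edges. Recall that shortest paths of repelling pairs are disjoint.

*Case 1: some diagonal $xy$ crosses no positive chord.* Then each positive chord lies in one of the two subpolygons cut off by $xy$.

Restrict $D$ to $\{x+1,\dots,y+1\}$. This is a smaller outerplanar Kalmanson metric. Its polygon is the subpolygon $x,\dots,y$, since the gaps $y+1,\dots,x$ merge into the single gap $x$. By (1), the positive chords of this subpolygon remain positive. So by induction the subpolygon has an admissible triangulation. The same holds for the other subpolygon, and the union of the two triangulations is admissible.

*Case 2: every diagonal crosses a positive chord.* For each diagonal $xy$, the pairs $(x,x+1)$ and $(y,y+1)$ then repel by (b). By (X), they do not alternate on the circle of $G$. Thus the straight-line tour $0,1,\dots,k-1,0$ on that circle has no crossing. Hence the terminals of $G$ appear in our fixed order, up to reflection.

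Complete $G$ to a triangulated polygon on $V(G)$. For each $x$, contract the boundary path from terminal $x$ up to, but excluding, terminal $x+1$ into one corner $x$. Contracting a side and merging parallel edges preserves triangulated polygons, so we obtain a triangulation of the $k$-gon. Each of its diagonals $xy$ comes from an edge $pq$ of the completion. Every path of $G$ between the parts $A,B$ of $xy$ meets $\{p,q\}$.

Suppose $xy$ crosses two disjoint positive chords. Since they share no end, there are terminals $a\in A$ and $b\in B$ between them. By (b), the pairs $(x,x+1)$, $(a,b)$ and $(y,y+1)$ repel each other. So $G$ has three disjoint $A$–$B$ paths, all meeting $\{p,q\}$, a contradiction.

### Sufficiency

Let $\Delta$ be an admissible triangulation. Place the terminals on a circle. Inside each gap $x$, place points $p_{xy}$ in the clockwise order $y=x-1,x-2,\dots,x+1$. The *wire* of the chord $xy$ is the segment $p_{xy}p_{yx}$. Two wires meet exactly when their chords cross.

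For every edge of $\Delta$, sides included, draw two *copies*: segments across the disk that run very close to its wire, one on each side. The vertices of $G$ are the terminals and the ends of the copies. Its edges are the copies and the circle arcs between consecutive vertices. This graph is outerplanar and has $O(k)$ edges.

As in (2), let the length of an edge be the total weight of the wires separating its ends. By (a), every $s$–$t$ walk has length at least $D(s,t)$. To obtain equality for $s\neq t$, it suffices to find a walk that

1. crosses no positive wire having $s$ and $t$ on the same side, and
2. crosses the other positive wires only from the side of $s$ to the side of $t$.

*The walk.* Call the gaps $s,\dots,t-1$ *upper* and the others *lower*, and order each kind from $s$ towards $t$. The edges of $\Delta$ joining an upper gap to a lower gap form a sequence $x_0y_0,\dots,x_my_m$ from the side $s$ to the side $t$, with each $x_i$ upper. Consecutive edges bound a triangle, so at each step one of $x_i,y_i$ increases and the other is unchanged.

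Call an upper gap *covered* if it lies strictly between the ends of a positive chord with two upper ends. Define covered lower gaps likewise. By admissibility, $x_i$ and $y_i$ are never both covered.

Start at $s$ and enter the uncovered gap $x_0$. At stage $i<m$ the walk is in an uncovered gap, $x_i$ or $y_i$. By symmetry, say it is $x_i$.

- If $x_{i+1}$ is uncovered, go to it. When $x_{i+1}\neq x_i$, use the copy of $x_ix_{i+1}$.
- If $x_{i+1}$ is covered, then $x_{i+1}\ne x_i$. So $y_{i+1}=y_i$, and this gap is uncovered. *Switch* to it along the copy of $x_iy_i$.

Always use the copy lying on the same side of its wire as $s$. Between copies, follow the circle within the current gap. At stage $m$, go to $t$.

*Property 1.* Let $uv$ be positive with, say, $u<v$ both upper. A copy with an end on the far side of this wire from $s$ is either the far copy of $uv$, or a copy of an edge with an end strictly between $u$ and $v$. Such an end is covered, so the walk uses neither kind of copy. Its circle arcs do not cross the wire either, because a gap contains at most one end of the wire.

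*Property 2.* Traverse a gap in the direction from $s$ to $t$. One meets first the wires to earlier gaps of the same kind, then those to gaps of the other kind in increasing order, and then those to later gaps of the same kind. So, apart from switches, the walk advances monotonically along the upper or the lower arc. Only a switch could therefore cross a wire backwards.

Suppose a switch from $x_i$ to $y_i$ crosses the positive wire $uv$ backwards, where $u$ is upper and $v$ is lower. Then $u<x_i$ and $v>y_i=y_{i+1}$. Let $u'v'$ be a positive chord covering $x_{i+1}$, with $u'<x_{i+1}<v'$. Since $x_i$ is uncovered, $u'\ge x_i>u$. So $uv$ and $u'v'$ are disjoint, and both cross $x_{i+1}y_{i+1}$. This contradicts admissibility.

### Running time

The algorithm of [5] finds a cyclic order in which $D$ is Kalmanson, or reports that none exists, in $O(k^2)$ time. Compute all the weights. For all gaps $u,z$, tabulate the first gap after $z$, in each direction, that is joined to $u$ by a positive chord. This also takes $O(k^2)$ time.

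To test a diagonal $xy$, order both open arcs from $x$ to $y$. Two chords $uv$ and $u'v'$ between these arcs, with $u<u'$, are disjoint exactly when $v<v'$. So only the first and last positive neighbours of each $u$ on the opposite arc matter, and the table supplies them. One scan with a running minimum decides admissibility in $O(k)$ time.

For $0\le i<j\le k-1$, let $F(i,j)$ hold if $j=i+1$, or if $ij$ is admissible and both $F(i,h)$ and $F(h,j)$ hold for some $i<h<j$. An admissible triangulation exists exactly when $F(0,k-1)$ holds, and the recursion finds one in $O(k^3)$ time. Finally, each of the $O(k)$ edge lengths is a sum of $O(k^2)$ weights. This proves Theorem B. ∎

The triangulation of boundary segments, the parallel copies and the interval recursion all have counterparts in [1]. The new ingredient is the admissibility criterion, which tests each diagonal separately. It also settles the example of [1, Theorem 2] quickly.

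**Corollary C.** *Let $k\ge7$. For distinct $i,j\in\mathbb Z_k$, put $D(i,j)=1$ if $j=i\pm1$, and $D(i,j)=2$ otherwise. Then $D$ is not outerplanar, but every proper restriction of $D$ is.*

*Proof.* The chords $\{x-1,x+1\}$ have weight $\frac12$ and all others have weight $0$. So $D$ is Kalmanson by (1).

In any triangulation of the regular $k$-gon, a triangle containing the centre has an edge $xy$ whose ends are at least three steps apart in both directions. This edge crosses the disjoint positive chords $\{x-1,x+1\}$ and $\{y-1,y+1\}$. By Theorem B, $D$ is not outerplanar.

After one terminal is deleted, join the others in order by a path and add a hub adjacent to all of them. With unit lengths, this outerplanar graph realizes the restriction. ∎

## References

[1] Y. Chen, P. Pylyavskyy and Z. Tan, *Paths and Intersections: Repelling Pairs*, arXiv:2607.02883, 2026.

[2] *Paths and Intersections: Recognizing Outerplanar Metrics*, arXiv:2606.25827, 2026.

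[3] H.-J. Bandelt and A. W. M. Dress, A canonical decomposition theory for metrics on a finite set, *Advances in Mathematics* 92 (1992), 47–105.

[4] V. Chepoi and B. Fichet, A note on circular decomposable metrics, *Geometriae Dedicata* 69 (1998), 237–240.

[5] G. Christopher, M. Farach and M. Trick, The structure of circular decomposable metrics, *Algorithms – ESA '96*, Lecture Notes in Computer Science 1136, 486–500.

[6] C. A. J. Hurkens, A. Schrijver and É. Tardos, On fractional multicommodity flows and distance functions, *Discrete Mathematics* 73 (1988/89), 99–109.
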